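\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\dv}{div}

\title[Anticanonical models of diagonal smoothings]{A direct construction of anticanonical models of diagonal smoothings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

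\begin{abstract}
Stern computed the anticanonical model of a diagonal smoothing of a cyclic quotient singularity by showing that the total space is toric. His proof is a change of coordinates in a family that Hacking, Tevelev and Urz\'ua built from Mori's division algorithm. We give a short proof that uses neither the family nor the algorithm: we construct the three characters of the torus directly on the given smoothing. The argument covers every value of the common axial multiplicity, and shows that the statement needs a base change when this value is greater than one.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Y$ be a normal complex analytic germ. Its \emph{anticanonical model} is
$$\X^-=\Proj_{\Y}\bigoplus_{n\geq 0}\OO_{\Y}(-nK_{\Y}),$$
provided that this algebra is finitely generated. We consider the case where $\Y\to\A^1_t$ is a smoothing of a cyclic quotient surface singularity $Q\in Y$. Koll\'ar and Shepherd-Barron \cite{KSB88} showed that such smoothings are blow-downs of $\Q$-Gorenstein smoothings $\X^+$ of certain partial resolutions $X^+\to Y$, called P-resolutions. The model $\X^-$ is also known as the \emph{antiflip} of $\X^+$.

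A P-resolution is \emph{extremal} if its exceptional set is one curve $C^+\simeq\PP^1$ and it is smooth outside two points $P_1,P_2\in C^+$, at which
\begin{equation}\label{wahl}
(C^+\subset X^+)\simeq\Big((q=0)\subset\A^2_{p,q}/\tfrac{1}{m_i^2}(1,m_ia_i-1)\Big).
\end{equation}
Here $1\leq a_i\leq m_i$ are coprime, and $m_i=a_i=1$ gives a smooth point. Write $-b$ for the self-intersection of the proper transform of $C^+$ on the minimal resolution. If $m_i>1$, the curve over $P_i$ that meets this transform has discrepancy $-1+a_i/m_i$. Hence
\begin{equation}\label{delta}
K_{X^+}\cdot C^+=\frac{\delta}{m_1m_2},\qquad \delta=bm_1m_2-m_1a_2-m_2a_1,
\end{equation}
and $\delta\geq1$ because the canonical class of a P-resolution is relatively ample.

Hacking, Tevelev and Urz\'ua \cite{HTU} studied the smoothings $\X^+$ that carry a divisor $D\in|-K_{\X^+}|$ restricting to a chain $L_1+C^+ +L_2$ on $X^+$. Such a smoothing has two \emph{axial multiplicities} $\alpha_1,\alpha_2$ (Definition \ref{axial}). As in \cite[Definition 2.1]{St}, the divisor $D$ is part of the setting whenever we speak of them. By \cite[Corollary 3.23]{HTU}, there is a terminal antiflip exactly when $\alpha_1^2-\delta\alpha_1\alpha_2+\alpha_2^2>0$, and Mori's algorithm \cite{M02} then computes it. For $\delta\geq2$ this leaves out the \emph{diagonal} case $\alpha_1=\alpha_2$, which Stern \cite[Theorem 1.1]{St} described by toric geometry. We give a new proof of his theorem.

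Fix a basis $w_1,w_2,w_3$ of $N=\Z^3$, and let $x,y,z$ be the characters given by the dual basis. Put $c=-a_1$ and $d=bm_2-a_2$, so that $\delta=m_2c+m_1d$, and set
$$w_4=m_1w_1+w_2+cw_3,\qquad w_5=-m_2w_1+w_2+dw_3,$$
$$u=y-x^{-c}z^{m_1}-x^{d}z^{m_2}.$$
Let $V$ be the toric threefold of $\Cone(w_2,w_3,w_4,w_5)$, and let $V^+$ and $V^-$ be given by the two subdivisions in Figure \ref{fans}. The function $u$ is regular on all three. We write $V_\alpha$ and $V^\pm_\alpha$ for the hypersurfaces $u=t^\alpha$ in $V\times\A^1_t$ and $V^\pm\times\A^1_t$. In particular $V_1=V$ and $V_1^\pm=V^\pm$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\foreach \s/\n in {0/{V},4.5/{V^+},9/{V^-}}{
\begin{scope}[xshift=\s cm]
\draw (0,1) node[above]{$w_2$} -- (1,0) node[right]{$w_4$} -- (0,-1) node[below]{$w_3$} -- (-1,0) node[left]{$w_5$} -- cycle;
\node at (0,-2) {$\n$};
\end{scope}}
\draw (4.5,1) -- (4.5,-1);
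\draw (8,0) -- (10,0);
\node at (9,0.35) {\small $W_1$};
\node at (9,-0.35) {\small $W_2$};
\end{tikzpicture}
\caption{Cross sections of the three fans}\label{fans}
\end{figure}

\begin{theorem}\label{main}
Let $\X^+\to\A^1_t$ be a $\Q$-Gorenstein smoothing of an extremal P-resolution with $\alpha_1=\alpha_2=\alpha$, and let $\Y$ be its blow-down.
\begin{enumerate}
\item[(i)] The anticanonical model $\X^-$ exists, and there is an analytic isomorphism over $\A^1_t$
$$(\X^+\to\Y\leftarrow\X^-)\simeq(V^+_\alpha\to V_\alpha\leftarrow V^-_\alpha),$$
where on the right we take germs over the torus fixed point of $V$. Thus $\Y$, $\X^+$, $\X^-$ are the toric threefolds of Figure \ref{fans} if $\alpha=1$, and their base changes by $u=t^\alpha$ in general.
\item[(ii)] We have $V^-=W_1\cup W_2$ with
$$W_1=\A^3/\tfrac1\delta(-\rho-1,\rho,1),\qquad W_2=\A^3/\tfrac1F(\lambda,1,-1).$$
Here $F=m_1+m_2$, $\lambda=d-c$ and $\rho=rm_2-sd$, where $r,s$ are any integers with $rm_1+sc=1$.
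\end{enumerate}
\end{theorem}

The statement in \cite{St} has no base change. Its proof takes $u$ as the parameter of the smoothing, which amounts to $\alpha=1$. For $\alpha\geq2$ the base change cannot be omitted (Remark \ref{basechange}).

Stern starts from the explicit two-parameter family of \cite{M02,HTU}, so his proof depends on the construction of that family and on the fact that $\X^+$ is induced from it. He changes coordinates in two charts, checks that the gluing becomes monomial, recovers the lattice and the fan, and finds $W_1,W_2$ by Smith normal forms. We work on $\X^+$ itself. The functions $x$ and $z$ are equations of two divisors of degree zero, and $y$ is defined by the relation $u=t^\alpha$. Once $x$ and $z$ are rescaled by suitable units, the map $(x,y,z,t)$ is the required isomorphism. No versal family is needed, and since the functions are global, there is no gluing to compute.

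The fans and the trinomial $u$ are Stern's. The idea of getting global coordinates near a rational curve from transversal divisors and the degree map on the Picard group comes from Mori's work on $K$-negative curves \cite{M88,M02}. General criteria that recognize a toric structure from boundary divisors are given in \cite{BMSZ,MS}; we do not use them.

\section{Construction of the characters in the diagonal case}

Throughout, $X^+$ and $\X^+$ are germs along $C^+$. In particular $H^0(\X^+,\OO)=\OO_{\Y,Q}$.

\subsection{Local coordinates}

Let $D\in|-K_{\X^+}|$ restrict to $B=L_1+C^+ +L_2$, where the curve $L_i$ meets $C^+$ only at $P_i$. We recall the standard local form of the smoothing (compare \cite[\S2.1]{HTU}), keeping track of $D$.

By adjunction,
$$(L_1+L_2)\cdot C^+=-(K_{X^+}+C^+)\cdot C^+=1/m_1^2+1/m_2^2.$$
So $L_i\cdot C^+=1/m_i^2$, and we can take $L_i=(p=0)$ in \eqref{wahl}. The index one cover of $P_i\in X^+$ is $\xi\eta=\zeta^{m_i}$, where $\xi=p^{m_i}$, $\eta=q^{m_i}$, $\zeta=pq$, and $B$ is given by $\zeta=0$. The index one cover of $P_i\in\X^+$ is an equivariant deformation of this hypersurface. The preimage of $D$ in it is Cartier, so we can lift $\zeta$ to a semi-invariant equation of this preimage. The equivariant Morse lemma in $\xi,\eta$, with parameters $\zeta,t$, then brings the deformation to the form $\xi\eta=g_i(\zeta^{m_i},t)$ without changing the coordinates on $t=0$.

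\begin{definition}\label{axial}
The \emph{axial multiplicity} $\alpha_i$ is the order of $g_i(0,t)$ at $t=0$.
\end{definition}

This agrees with \cite[Definition 2.1]{St}. For $m_i>1$ it is the length of the fixed scheme of the covering group, and for $m_i=1$ it says that $D$ is $\xi\eta=(\text{unit})\,t^{\alpha_i}$.

Assume from now on that $\alpha_1=\alpha_2=\alpha$. Then $g_i=(\text{unit})\,\zeta^{m_i}+(\text{unit})\,t^\alpha$. Absorbing the units into $\eta$ and $\zeta$, we have near $P_i$
\begin{equation}\label{local}
\X^+=(\xi_i\eta_i=\zeta_i^{m_i}+t^\alpha)\subset\A^3/\tfrac1{m_i}(1,-1,a_i)\times\A^1_t,\qquad D=(\zeta_i=0),
\end{equation}
and $C^+$ is the image of the $\xi_i$-axis. Let $E_i=(\xi_i=0)$. This surface meets $C^+$ only at $P_i$, so it is a Weil divisor on the whole germ $\X^+$. Since $\xi_i^{m_i}$ is a local parameter on $C^+$, the divisor $m_iE_i$ is Cartier of degree one on $C^+$.

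\subsection{Construction of the characters}

\begin{lemma}\label{extend}
\textup{(i)} A Cartier divisor on $X^+$ or $\X^+$ of degree zero on $C^+$ is principal.

\textup{(ii)} The restriction map $H^0(\X^+,\OO)\to\OO_{E_i,P_i}$ is surjective.
\end{lemma}

\begin{proof}
(i) The singularity $Y$ is rational, so $H^1(X^+,\OO)=0$. Hence $t$ acts surjectively on the finite $\OO_{\Y,Q}$-module $H^1(\X^+,\OO)$, which vanishes by Nakayama's lemma. The exponential sequence now embeds both Picard groups in $H^2(C^+,\Z)=\Z$. The vanishing also shows that every function on $X^+$ lifts to $\X^+$.

(ii) Say $i=1$. A homomorphism of analytic local algebras is surjective if its image contains generators of the maximal ideal. The maximal ideal of $\OO_{E_1,P_1}$ is generated by $t$ and the nonconstant invariant monomials $\eta_1^j\zeta_1^k$. Since functions lift, it suffices to find for each such monomial a holomorphic function on $X^+$ that equals it near $P_1$, up to a unit.

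Near $P_1$, the monomial has divisor $kB+jm_1C^+$ on $X^+$. The curve $L_2$ generates the local class group at $P_2$, and $m_2^2L_2$ is Cartier of degree one. So for some $l\in\Z$ the divisor
$$kB+jm_1C^+ +lL_2$$
is Cartier of degree zero. Both $B\cdot C^+=-K_{X^+}\cdot C^+$ and $(C^+)^2$ are negative, so $l>0$. By (i), this effective divisor is the divisor of a holomorphic function.
\end{proof}

\begin{lemma}\label{characters}
There are meromorphic functions $x,z$ on $\X^+$ with
\begin{equation}\label{divisors}
\dv x=m_1E_1-m_2E_2,\qquad \dv z=D+cE_1+dE_2,
\end{equation}
such that $y=t^\alpha+x^{-c}z^{m_1}+x^dz^{m_2}$ is holomorphic and satisfies
\begin{equation}\label{key}
y\equiv\xi_i\eta_i\pmod{\xi_i\zeta_i}
\end{equation}
on the index one cover at $P_i$, for $i=1,2$.
\end{lemma}

\begin{proof}
The first divisor in \eqref{divisors} is Cartier of degree zero. So is the second: its local equations $\xi_1^c\zeta_1$ and $\xi_2^d\zeta_2$ are invariant, and by \eqref{delta} its degree is $-\delta/(m_1m_2)+c/m_1+d/m_2=0$. Lemma \ref{extend}(i) gives $x$ and $z$ satisfying \eqref{divisors}. The functions $A_1=x^{-c}z^{m_1}$ and $A_2=x^dz^{m_2}$ are holomorphic, because
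$$\dv A_1=m_1D+\delta E_2,\qquad \dv A_2=m_2D+\delta E_1.$$

For $f,h\in\OO_{\Y,Q}$, replacing $x,z$ by $e^fx,e^hz$ multiplies $A_1$ by $e^{-cf+m_1h}$ and $A_2$ by $e^{df+m_2h}$. These two linear forms have determinant $-\delta\neq0$, and every unit of $\OO_{\Y,Q}$ has a logarithm. We may therefore rescale $A_1$ and $A_2$ by any two units.

Now $A_i/\zeta_i^{m_i}$ is a unit at $P_i$. By Lemma \ref{extend}(ii), its restriction to $E_i$ extends to a unit on $\X^+$. Dividing $A_i$ by this unit, we obtain $A_i\equiv\zeta_i^{m_i}\pmod{\xi_i\zeta_i}$ for both $i$. The other function $A_{3-i}$ is divisible by $\xi_i\zeta_i$, since $\delta\geq1$. Hence $y\equiv t^\alpha+\zeta_i^{m_i}=\xi_i\eta_i$ modulo $\xi_i\zeta_i$.
\end{proof}

The last line is where $\alpha_1=\alpha_2$ is used: the same power of $t$ serves at both points.

\subsection{Proof of Theorem \ref{main}}

\emph{The toric charts.} The only linear relation among $w_2,\dots,w_5$ is
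$$m_2w_4+m_1w_5=Fw_2+\delta w_3.$$
Its coefficients are positive, so these vectors span the cone over a quadrilateral with the diagonals drawn in Figure \ref{fans}. Each map $V^\pm\to V$ contracts one $\PP^1$ to the fixed point and is an isomorphism elsewhere. The three monomials of $u$ have the following orders along the toric divisors:
\begin{equation}\label{orders}
\begin{array}{c|cccc}
 & w_2&w_3&w_4&w_5\\ \hline
y&1&0&1&1\\
x^{-c}z^{m_1}&0&m_1&0&\delta\\
x^dz^{m_2}&0&m_2&\delta&0
\end{array}
\end{equation}
So $u$ is regular on $V$ and vanishes at the fixed point.

Recall that if $N$ is generated by $v_1,v_2,v_3$ and $\frac1n\sum k_jv_j$, then the chart of $\Cone(v_1,v_2,v_3)$ is $\A^3/\frac1n(k_1,k_2,k_3)$ \cite[\S2.2]{F93}. We have
\begin{align*}
w_1&=\tfrac1{m_1}(w_4-w_2-cw_3), & -sw_1+rw_3&=\tfrac1\delta\big((-\rho-1)w_2+\rho w_4+w_5\big),\\
-w_1&=\tfrac1{m_2}(w_5-w_2-dw_3), & w_1&=\tfrac1F(\lambda w_3+w_4-w_5).
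\end{align*}
The upper right identity follows from $\rho m_1-m_2=-s\delta$ and $\rho c+d=r\delta$. In each identity, the vector on the left and the three on the right generate $N$; for the upper right one this is because $rm_1+sc=1$. The right column proves (ii). The left column shows that the charts of $V^+$ are $\A^3_{\xi,\eta,\zeta}/\frac1{m_i}(1,-1,a_i)$, with
\begin{equation}\label{charts}
(x,y,z)=
\begin{cases}
(\xi^{m_1},\ \xi\eta,\ \xi^c\zeta)&\text{for } i=1,\\
(\xi^{-m_2},\ \xi\eta,\ \xi^d\zeta)&\text{for } i=2.
\end{cases}
\end{equation}
They intersect in $\C^*_x\times\A^2_{y,z}$, and $x$ identifies the exceptional curve with $\PP^1$.

\medskip
\emph{The isomorphism.} The functions of Lemma \ref{characters} satisfy $u=t^\alpha$, so they define a meromorphic map
$$\Phi=(x,y,z,t)\colon\X^+\dashrightarrow V^+_\alpha.$$
We check that $\Phi$ is holomorphic and a local isomorphism at every point of $C^+$.

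By \eqref{divisors}, $x|_{C^+}$ has one simple zero, at $P_1$, and one simple pole, at $P_2$. So it identifies $C^+$ with $\PP^1$. At a point $P\in C^+\setminus\{P_1,P_2\}$, the function $t$ cuts out the smooth surface $X^+$, and $z$ cuts out $C^+$ in it. Thus $x-x(P),z,t$ are local coordinates on $\X^+$. They are also local coordinates on $V^+_\alpha$, since the equation $u=t^\alpha$ can be solved for $y$.

At $P_i$, by \eqref{divisors} we can multiply $\xi_i$ and $\zeta_i$ by invariant units to get functions $\xi$ and $\zeta$ for which $x$ and $z$ are given by \eqref{charts}. Put $\eta=y/\xi$. By \eqref{key}, $\eta$ is holomorphic and is a unit multiple of $\eta_i$ modulo $\zeta_i$. So $\xi,\eta,\zeta,t$ generate the maximal ideal of the index one cover, and they have weights $1,-1,a_i,0$. They embed the cover equivariantly in the hypersurface $u=t^\alpha$, that is, in
$$\xi\,(\eta-\xi^{\delta-1}\zeta^{m_{3-i}})=\zeta^{m_i}+t^\alpha.$$
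This threefold germ has at most an isolated singularity, so it is reduced and irreducible, and the embedding is an isomorphism. By \eqref{charts}, the induced isomorphism of the quotients is $\Phi$.

Thus $\Phi$ is a local isomorphism along the compact curve $C^+$, which it maps bijectively onto the exceptional curve. It is therefore an isomorphism of germs along these curves. The direct image of $\OO_{V^+_\alpha}$ is $\OO_{V_\alpha}$ by flat base change, so taking global functions identifies $\Y$ with the germ of $V_\alpha$.

\medskip
\emph{The anticanonical model.} We now have a proper map $\pi\colon V^-_\alpha\to\Y$ whose exceptional set is a curve. Its source is Cohen--Macaulay, being finite and flat over $V^-$. It is normal outside that curve, and hence normal.

Consider the toric divisor of $w_3$ on $V^+$ and on $V^-$. On $V^+$ it is $(\zeta=0)$, so it pulls back to $D$. Since $V^+_\alpha$ and $V^-_\alpha$ agree in codimension one, its pullback to $V^-_\alpha$ is anticanonical as well. On $V^-$ it is $\Q$-Cartier and meets the exceptional curve without containing it, so it is ample over $V$. Therefore $-K_{V^-_\alpha}$ is $\pi$-ample. Since $\pi$ is small,
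$$\bigoplus_{n\geq0}\OO_\Y(-nK_\Y)=\bigoplus_{n\geq0}\pi_*\OO(-nK_{V^-_\alpha}).$$
By ampleness this algebra is finitely generated and its Proj is $V^-_\alpha$. This proves (i). \qed

\begin{remark}\label{basechange}
If $\alpha\geq2$, then $\X^+$ is not isomorphic to the germ of $V^+$, even for other values of $c$ and $d$. Suppose first that some $m_i>1$. The cover in \eqref{local} is then an isolated threefold hypersurface singularity, so it is singular with simply connected link. Hence $P_i\in\X^+$ is not a quotient singularity, whereas $V^+$ is simplicial. Suppose next that $m_1=m_2=1$. By Theorem \ref{main} the family is trivial modulo $t^2$, so the normal bundle of $C^+$ is $\OO\oplus\OO(-b)$ with $b=\delta+2\geq3$. In $V^+$ the normal bundle has a summand $\OO(-2)$, because $w_4+w_5=2w_2+(c+d)w_3$.
\end{remark}

\section{Equations of the antiflip and its special fiber}

Stern's further study of the special fiber $X^-\subset\X^-$ starts from its equations \cite[Lemma 3.1]{St}. These can be read off from Theorem \ref{main}.

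\begin{corollary}
The antiflip $\X^-$ is covered by the two hypersurfaces
\begin{align*}
(X_1Y_1Z_1=Y_1^\delta+Z_1^\delta+t^\alpha)&\subset W_1\times\A^1_t,\\
(Y_2Z_2=X_2^{m_1}Z_2^\delta+X_2^{m_2}Y_2^\delta+t^\alpha)&\subset W_2\times\A^1_t.
\end{align*}
In particular, $X^-=(t=0)$ does not depend on $\alpha$.
\end{corollary}

\begin{proof}
Let $X_1,Y_1,Z_1$ be the coordinates corresponding to $w_2,w_4,w_5$, and let $X_2,Y_2,Z_2$ correspond to $w_3,w_4,w_5$. The exponents in the equation $u=t^\alpha$ are the entries of \eqref{orders}.
\end{proof}

\begin{example}
Let $X^+$ be the minimal resolution of $\frac1n(1,1)$, with $n\geq3$. Then $m_i=a_i=1$, $c=-1$ and $d=n-1$. Taking $r=1$ and $s=0$ gives
$$W_1=\A^3/\tfrac1{n-2}(-2,1,1),\qquad W_2=\A^3/\tfrac12(n,1,1),$$
in agreement with \cite[\S2.3]{St}.
\end{example}

\begin{thebibliography}{BMSZ}

\bibitem[BMSZ]{BMSZ} M. Brown, J. McKernan, R. Svaldi and H. Zong, \emph{A geometric characterization of toric varieties}, Duke Math. J. \textbf{167} (2018), 923--968.

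\bibitem[F93]{F93} W. Fulton, \emph{Introduction to toric varieties}, Ann. of Math. Stud. 131, Princeton University Press, 1993.

\bibitem[HTU]{HTU} P. Hacking, J. Tevelev and G. Urz\'ua, \emph{Flipping surfaces}, J. Algebraic Geom. \textbf{26} (2017), 279--345.

\bibitem[KSB88]{KSB88} J. Koll\'ar and N. I. Shepherd-Barron, \emph{Threefolds and deformations of surface singularities}, Invent. Math. \textbf{91} (1988), 299--338.

\bibitem[MS]{MS} J. Moraga and R. Svaldi, \emph{A geometric characterization of toric singularities}, arXiv:2108.01717.

\bibitem[M88]{M88} S. Mori, \emph{Flip theorem and the existence of minimal models for 3-folds}, J. Amer. Math. Soc. \textbf{1} (1988), 117--253.

\bibitem[M02]{M02} S. Mori, \emph{On semistable extremal neighborhoods}, in: Higher dimensional birational geometry, Adv. Stud. Pure Math. \textbf{35} (2002), 157--184.

\bibitem[St]{St} A. Stern, \emph{Anticanonical models of smoothings of cyclic quotient singularities}, arXiv:2204.04976.

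\end{thebibliography}

\end{document}
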